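\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Poiss}{Poiss}
\DeclareMathOperator{\dvt}{d_{TV}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\kS}{\mathfrak{S}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A short proof of the limit profile\\ for random transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{Résumé}\end{center}
Le théorème de Teyssier sur le profil limite des transpositions aléatoires
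admet une preuve courte et élémentaire. Elle repose sur deux inégalités et
n'utilise pas la théorie des caractères.
\begin{center}\textbf{Rezumo}\end{center}
La teoremo de Teyssier pri la limesa profilo de hazardaj transpozicioj havas
mallongan kaj elementan pruvon. Tiu pruvo bazi\^{g}as sur du
neegala\^{\j}oj kaj ne uzas la teorion de karakteroj.
\begin{center}\textbf{Abstract}\end{center}
Teyssier's theorem on the limit profile of random transpositions has a short
and elementary proof. It rests on two inequalities and does not use character
theory.

\tableofcontents

\section{Introduction}

\subsection{Main results}

Write $[n]=\{1,\dots,n\}$, and denote by $\Sn$ the group of permutations of
$[n]$ and by $U_n$ its uniform measure. One step of the random transposition
shuffle is the permutation $(x\;y)$, where the indices $x$ and $y$ are
independent and uniform in $[n]$, and where $(x\;x)$ means the identity. Its
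law $P_n$ gives mass $1/n$ to the identity and $2/n^2$ to each transposition.
The product $X_t$ of $t$ independent steps has law $P_n^{*t}$. We compare
measures in total variation, $\dvt(\mu,\nu)=\frac12\sum_x|\mu(x)-\nu(x)|$, and
we write $\Poiss(a)$ for the Poisson distribution with mean $a$.

This article gives a new proof of the following result.

\begin{thm}[Teyssier \cite{Tey20}]\label{theorem}
For every real number $c$,
\[
\dvt\left(P_n^{*\left\lfloor\frac12 n\log(n)+cn\right\rfloor},U_n\right)
\xrightarrow[n\to\infty]{}
\dvt\left(\Poiss\left(1+e^{-2c}\right),\Poiss(1)\right).
\]
\end{thm}

The proof is self-contained. Its only tools are the diagonalisation of
symmetric matrices, the Cauchy--Schwarz inequality, Fatou's lemma and
dominated convergence. Throughout, $c$ is fixed, $n$ is large, $\Fix(\sigma)$
is the number of fixed points of $\sigma$, and
\[
k=\left\lfloor\tfrac12 n\log(n)+cn\right\rfloor,\qquad \gamma=e^{-2c}.
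\]
On the way we identify the density of the walk in $L^2(U_n)$:
\begin{equation}\label{eq:L2}
\frac1{n!}\sum_{\sigma\in\Sn}
\left(n!\,P_n^{*k}(\sigma)-e^{-\gamma}(1+\gamma)^{\Fix(\sigma)}\right)^2
\xrightarrow[n\to\infty]{}0.
\end{equation}

\subsection{Links with previous results and idea of the proof}

\paragraph{Links with previous results}
Diaconis and Shahshahani \cite{DS81} found the mixing time $\frac12n\log(n)$
in 1981, by diagonalising the walk with the characters of $\Sn$. In 2019,
Teyssier \cite{Tey20} proved Theorem \ref{theorem} by truncating the Fourier
inversion formula and summing the remaining characters with the
Murnaghan--Nakayama rule. The function $e^{-\gamma}(1+\gamma)^{\Fix}$ comes
from his computation. The same profile was later found for $k$-cycles
\cite{NOT22}, star transpositions \cite{Nes24} and conjugacy classes with a
positive proportion of fixed points \cite{Tey26}. Cutoff has proofs without
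characters \cite{BSZ11,BS19}, but we know of no earlier such proof of
Theorem \ref{theorem}.

The closest work to ours, and the simplest earlier proof that we know, is due
to Jain and Sawhney \cite{JS24}. They compare $P_n^{*k}$ in $L^2$ with the law
of a uniform permutation having a Poisson number of planted fixed points. For
this they compute the Fourier coefficients of the planted measure by Young's
rule. They match these with the coefficients of the walk, using the character
formula for transpositions and hook-length estimates, and control the rest of
the spectrum with the estimates of \cite{DS81}. Their argument also gives a
rate of convergence, which we do not pursue.

We keep their idea of an $L^2$ comparison with something other than $U_n$, but
we remove the matching of Fourier coefficients. Two one-sided bounds on
scalar quantities turn out to be enough. We then need neither the
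eigenfunctions nor the exact multiplicities, only an upper bound on the number
of large eigenvalues, and this has a direct proof.

Several ingredients are adapted from elsewhere, although each is proved here.
Lemma \ref{secondmoment} is the mechanism behind the small subgraph
conditioning method of Robinson and Wormald \cite{RW92}, in the form given by
Janson \cite{Jan95}, with fixed points in the role of short cycles.
Proposition \ref{count} could be read off from the formulas of \cite{DS81},
and its proof uses a classical symmetrisation over Young subgroups (see
\cite{Jam78}). The pairing of eigenvalues in Proposition \ref{trace} and the
split into two ranges in Lemma \ref{upper} follow \cite{DS81} and
\cite[Section 4.1]{Tey20}. Finally, Lemma \ref{lower} is a one-sided version
of the convergence of the moments of $\Fix(X_k)$ to those of
$\Poiss(1+\gamma)$. That convergence is proved with characters by Fulman
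\cite{Ful24}, and the Poisson limit goes back to Matthews \cite{Mat88}.

\paragraph{Organisation of the article}
Section \ref{section2} reduces the theorem to two inequalities.
Section \ref{section3} counts the large eigenvalues of the walk.
Section \ref{section4} proves the two inequalities and concludes.

\paragraph{Idea of the proof}
Put $h=n!\,P_n^{*k}$ and $g=e^{-\gamma}(1+\gamma)^{\Fix}$, and expand the
square in $L^2(U_n)$:
\[
\|h-g\|^2=
\underbrace{\|h\|^2}_{\le\, e^{\gamma^2}+o(1)}
-\;2\underbrace{\bbE\, g(X_k)}_{\ge\, e^{\gamma^2}-o(1)}
+\;\underbrace{\|g\|^2}_{\le\, e^{\gamma^2}}.
\]
The first term is a trace. For each $j$, at most $n^{2j}/j!$ eigenvalues are
near $1-2j/n$, and they contribute at most about $\gamma^{2j}/j!$. The second
term only requires a lower bound on the probability that $j$ given cards are
in their initial places. The third is an explicit sum. The three bounds
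cancel, so $h$ may be replaced by $g$. It remains to notice that
$r\mapsto e^{-\gamma}(1+\gamma)^r$ is the density of $\Poiss(1+\gamma)$ with
respect to $\Poiss(1)$.

\section{A second moment lemma}\label{section2}

We say that a permutation \emph{fixes} a set $A\subset[n]$ if it fixes every
point of $A$. By the binomial theorem,
\begin{equation}\label{eq:binomial}
(1+z)^{\Fix(\sigma)}=\sum_{A\subset[n]}z^{|A|}\,
\mathbf 1_{\{\sigma\text{ fixes }A\}}.
\end{equation}
A uniform permutation fixes a given set of size $j$ with probability
$(n-j)!/n!$, so
\begin{equation}\label{eq:uniform}
\frac1{n!}\sum_{\sigma\in\Sn}(1+z)^{\Fix(\sigma)}=\sum_{j=0}^n\frac{z^j}{j!}.
\end{equation}
Expanding in powers of $1+z$ gives the classical formula
$U_n(\Fix=r)=\frac1{r!}\sum_{i=0}^{n-r}\frac{(-1)^i}{i!}$. This probability is
at most $1/r!$, and it tends to $e^{-1}/r!$ as $n\to\infty$.

\begin{lemma}\label{secondmoment}\textbf{(Second moment lemma)}
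For each $n$, let $\mu_n$ be a probability measure on $\Sn$. Assume that
\begin{align}
\limsup_{n\to\infty}\;n!\sum_{\sigma\in\Sn}\mu_n(\sigma)^2
&\le e^{\gamma^2},\tag{A}\label{A}\\
\liminf_{n\to\infty}\;\sum_{\sigma\in\Sn}\mu_n(\sigma)(1+\gamma)^{\Fix(\sigma)}
&\ge e^{\gamma+\gamma^2}.\tag{B}\label{B}
\end{align}
Then the $L^2(U_n)$ norm of $n!\,\mu_n-e^{-\gamma}(1+\gamma)^{\Fix}$ tends to
$0$, and
\[
\dvt(\mu_n,U_n)\xrightarrow[n\to\infty]{}
\dvt\left(\Poiss(1+\gamma),\Poiss(1)\right).
\]
\end{lemma}

\paragraph{Proof}
Let $h_n=n!\,\mu_n$ and $g_n=e^{-\gamma}(1+\gamma)^{\Fix}$. Norms and scalar
products are taken with respect to $U_n$. The two hypotheses say that
$\|h_n\|_2^2\le e^{\gamma^2}+o(1)$ and
$\langle h_n,g_n\rangle\ge e^{\gamma^2}-o(1)$. Taking $z=2\gamma+\gamma^2$ in
\eqref{eq:uniform} gives $\|g_n\|_2^2\le e^{-2\gamma}e^z=e^{\gamma^2}$. Hence
\[
\|h_n-g_n\|_1^2\le\|h_n-g_n\|_2^2
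=\|h_n\|_2^2-2\langle h_n,g_n\rangle+\|g_n\|_2^2\le o(1).
\]
It follows that $2\dvt(\mu_n,U_n)=\|h_n-1\|_1=\|g_n-1\|_1+o(1)$. Since
$U_n(\Fix=r)\le1/r!$, dominated convergence gives
\[
\|g_n-1\|_1=\sum_{r\ge0}U_n(\Fix=r)\left|e^{-\gamma}(1+\gamma)^r-1\right|
\xrightarrow[n\to\infty]{}
\sum_{r\ge0}\left|\frac{e^{-1-\gamma}(1+\gamma)^r}{r!}-\frac{e^{-1}}{r!}\right|,
\]
and the last sum is $2\dvt(\Poiss(1+\gamma),\Poiss(1))$.\qed

\section{The symmetric group and the spectrum of the walk}\label{section3}

\subsection{The transition operator}

Let $\Sn$ act on functions $f:\Sn\to\bbR$ by $(\pi f)(\sigma)=f(\sigma\pi)$.
This is a left action by isometries of $L^2(U_n)$. The transition operator of
the walk is
\[
Kf=\frac1{n^2}\sum_{x,y\in[n]}(x\;y)f.
\]
It commutes with the action, because $\pi(x\;y)\pi^{-1}=(\pi(x)\;\pi(y))$. Its
matrix $K(\sigma,\sigma')=P_n(\sigma^{-1}\sigma')$ is symmetric and
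stochastic, so its eigenvalues lie in $[-1,1]$. Eigenvalues are always counted
with multiplicity, and sums indexed by $s$ run over them.

\begin{prop}\label{trace}
As $n\to\infty$,
\[
n!\sum_{\sigma\in\Sn}P_n^{*k}(\sigma)^2=(1+o(1))\sum_{s>0}s^{2k}.
\]
\end{prop}

\paragraph{Proof}
Each row of the symmetric matrix $K^k$ is a rearrangement of $P_n^{*k}$. The
left hand side is therefore
$\sum_{\sigma,\sigma'}K^k(\sigma,\sigma')^2=\Tr(K^{2k})=\sum_s s^{2k}$.

Transpositions are odd, so $K(\sgn\cdot f)=\sgn\cdot\left(\frac2nf-Kf\right)$
for every $f$. Thus the map $s\mapsto s'=\frac2n-s$ preserves the spectrum and
its multiplicities. If $s<0$, then $0<s'\le1$ and
$|s|=s'-\frac2n\le\left(1-\frac2n\right)s'$. Consequently
\[
\sum_{s<0}s^{2k}\le\left(1-\frac2n\right)^{2k}\sum_{s>0}s^{2k},
\]
and $\left(1-\frac2n\right)^{2k}$ tends to $0$.\qed

\subsection{There are few large eigenvalues}

For $0\le u\le1$, set
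\[
\beta(u)=\min\left(1-u,\;(1-u)^2+u^2\right)=
\begin{cases}
1-2u(1-u)&\text{if }u\le1/2,\\
1-u&\text{if }u\ge1/2.
\end{cases}
\]
This function decreases from $\beta(0)=1$ to $\beta(1)=0$.

\begin{prop}\label{count}
For $0\le j\le n-1$, at most $n^{2j}/j!$ eigenvalues of $K$ are strictly
larger than $\beta\left(\frac{j+1}n\right)$.
\end{prop}

\paragraph{Proof}
For $A\subset[n]$, let $\kS_A$ be the subgroup of permutations that fix
$[n]\setminus A$. If $|A|=n-j$, the $\kS_A$-invariant functions, which are
those constant on each coset $\sigma\kS_A$, form a space of dimension
$n!/(n-j)!\le n^j$. Let $W$ be the sum of these $\binom nj$ spaces, so that
$\dim W\le n^{2j}/j!$. If $f$ is $\kS_A$-invariant, then $\pi f$ is
$\kS_{\pi(A)}$-invariant. Hence $W$ and $W^\perp$ are stable under $\Sn$, and
so under $K$. It suffices to show that every eigenvalue $s$ of $K$ on
$W^\perp$ is at most $\beta\left(\frac{j+1}n\right)$.

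The space $V=\{f\in W^\perp:Kf=sf\}$ is nonzero and stable under $\Sn$. Call
an ordered partition $(A_1,\dots,A_n)$ of $[n]$, with empty blocks allowed,
\emph{admissible} if some nonzero $f\in V$ is invariant under all the groups
$\kS_{A_i}$. The partition into singletons is admissible. Choose an admissible
partition whose sequence of sizes $(a_1,\dots,a_n)$ is lexicographically
largest, together with a corresponding $f$. Blocks can be reordered, so $a_1$
is the largest size. Moreover $a_1\le n-j-1$, since otherwise $f$ would lie in
$W$.

Let $i<\ell$ and $y\in A_\ell$, and put $B=A_i\cup\{y\}$. Every $\pi\in\kS_B$
is uniquely of the form $(x\;y)\rho$ with $x\in B$ and $\rho\in\kS_{A_i}$, so
\[
f+\sum_{x\in A_i}(x\;y)f=\frac1{a_i!}\sum_{\pi\in\kS_B}\pi f.
\]
This function lies in $V$ and is $\kS_B$-invariant. For $p\ne i$ it is also
invariant under $\kS_{A_p\setminus\{y\}}$, whose elements preserve $f$ and
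commute with those of $\kS_B$. If it were nonzero, moving $y$ from $A_\ell$ to
$A_i$ would give an admissible partition with a lexicographically larger
sequence of sizes. Therefore
\begin{equation}\label{eq:relation}
\sum_{x\in A_i}(x\;y)f=-f\qquad\text{whenever }i<\ell\text{ and }y\in A_\ell.
\end{equation}

We now compute $n^2Kf=\sum_{x,y}(x\;y)f$. Each ordered pair inside a block
contributes $f$, and the pairs that meet two blocks are summed by
\eqref{eq:relation}. This gives
\[
n^2s=\sum_i a_i^2-2\sum_\ell(\ell-1)a_\ell
\le\sum_i a_i^2\le\min\left(na_1,\;a_1^2+(n-a_1)^2\right).
\]
Hence $s\le\beta\left(1-\frac{a_1}n\right)\le\beta\left(\frac{j+1}n\right)$.\qed

\section{Proof of Theorem \ref{theorem}}\label{section4}

We have $e^{-2k/n}\sim\gamma/n$ and $k=o(n^2)$. So for every fixed $b\ge0$,
\begin{equation}\label{eq:power}
\left(1-\frac bn+O\left(\frac1{n^2}\right)\right)^{2k}
\sim\left(\frac\gamma n\right)^b\qquad\text{as }n\to\infty.
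\end{equation}

\subsection{Bounding the second moment}

\begin{lemma}\label{upper}
We have
$\displaystyle\limsup_{n\to\infty}\;n!\sum_{\sigma\in\Sn}P_n^{*k}(\sigma)^2
\le e^{\gamma^2}$.
\end{lemma}

\paragraph{Proof}
Each positive eigenvalue $s$ satisfies
$\beta\left(\frac{j+1}n\right)<s\le\beta\left(\frac jn\right)$ for one
$j\in\{0,\dots,n-1\}$. By Proposition \ref{count},
\[
\sum_{s>0}s^{2k}\le\sum_{j=0}^{n-1}w_j(n),\qquad\text{where}\quad
w_j(n)=\frac{n^{2j}}{j!}\,\beta\left(\frac jn\right)^{2k}.
\]
For fixed $j$, \eqref{eq:power} with $b=2j$ gives $w_j(n)\to\gamma^{2j}/j!$,
and these limits sum to $e^{\gamma^2}$. By Proposition \ref{trace} and
dominated convergence, it remains to bound $w_j(n)$, for $1\le j\le n-1$, by a
summable sequence that does not depend on $n$.

Let $C=e^{2|c|+2}$, so that $e^{-2k/n}\le C/n$, and write $u=j/n$. If
$\theta\in[0,2]$ satisfies $\beta(u)\le e^{-\theta u}$, then, using
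$j!\ge(j/e)^j$,
\[
w_j(n)\le\frac{n^{2j}}{j!}\left(\frac Cn\right)^{\theta j}
\le\left(\frac{eC^2\,n^{2-\theta}}{j}\right)^j.
\]
\begin{itemize}
\item If $j\le n/4$, we can take $\theta=2(1-u)$, since then
$\beta(u)=1-\theta u$. The function $t\mapsto t^{1/t}$ decreases on
$[4,\infty)$ and $4\le4j\le n$, so
$n^{2-\theta}=\left(n^{1/n}\right)^{2j}\le(4j)^{1/2}$.
\item If $j>n/4$, we can take $\theta=9/8$, since
$\beta(u)\le1-u\le e^{-u-u^2/2}\le e^{-9u/8}$. Then
$n^{2-\theta}\le(4j)^{7/8}$.
\end{itemize}
In both cases $w_j(n)\le\left(4eC^2j^{-1/8}\right)^j$, which is summable
in $j$.\qed

\subsection{The return of finitely many cards}

Let $p_j(n)$ be the probability that $X_k$ fixes $[j]$.

\begin{lemma}\label{lower}
For every fixed $j\ge0$, we have
$\displaystyle\liminf_{n\to\infty}\;n^jp_j(n)\ge(1+\gamma)^j$.
\end{lemma}

\paragraph{Proof}
Let $m=\lfloor k/2\rfloor$, and let $X_m'$ be an independent copy of $X_m$.
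Reversing the order of the steps shows that $X_m^{-1}$ has the same law as
$X_m$. So $X_{2m}$ has the law of $X_m^{-1}X_m'$, which fixes $[j]$ exactly
when $X_m$ and $X_m'$ agree on $[j]$.

For $B\subset[j]$, let $q_B$ be the probability that the set of fixed points
of $X_m$ in $[j]$ equals $B$. At most $n^{j-|B|}$ maps $\varphi:[j]\to[n]$
have $B$ as their set of fixed points. Applying the Cauchy--Schwarz inequality
to each of these families of maps, we get
\begin{equation}\label{eq:CS}
\bbP\left(X_{2m}\text{ fixes }[j]\right)
=\sum_{\varphi:[j]\to[n]}\bbP\left(X_m|_{[j]}=\varphi\right)^2
\ge\sum_{B\subset[j]}\frac{q_B^2}{n^{j-|B|}}.
\end{equation}

Fix $B$, and put $b=|B|$ and $N=n-b$. With probability $(1-b/n)^{2m}$, none of
the $2m$ indices drawn lies in $B$. Conditionally on this event, $X_m$ fixes
$B$ and is a product of $m$ steps of the shuffle on the other $N$ points. Such
a step sends a given point to each different point with probability $2/N^2$.
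Equivalently, it replaces the point by a uniform one with probability $2/N$,
and otherwise leaves it in place. Each point of $[j]\setminus B$ is thus fixed
by $X_m$ with conditional probability at most $(1-2/N)^m+1/N=o(1)$. A union
bound, the inequality $4m\le2k$ and \eqref{eq:power} now give
\[
q_B^2\ge(1-o(1))\left(1-\frac bn\right)^{4m}
\ge(1-o(1))\left(\frac\gamma n\right)^b.
\]
The right hand side of \eqref{eq:CS} is therefore at least
\[
(1-o(1))\,n^{-j}\sum_{B\subset[j]}\gamma^{|B|}=(1-o(1))\,n^{-j}(1+\gamma)^j.
\]
If $k$ is odd there is one more step. It is independent of the others and
fixes $[j]$ with probability at least $(1-j/n)^2=1-o(1)$, so the same bound
holds for $p_j(n)$.\qed

\subsection{Conclusion of the proof}

\paragraph{Proof of Theorem \ref{theorem}}
We apply Lemma \ref{secondmoment} to $\mu_n=P_n^{*k}$. Hypothesis \eqref{A} is
Lemma \ref{upper}. By symmetry, $X_k$ fixes any given set of size $j$ with
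probability $p_j(n)$, so \eqref{eq:binomial} gives
\[
\bbE\left[(1+\gamma)^{\Fix(X_k)}\right]
=\sum_{j=0}^n\gamma^j\binom nj p_j(n).
\]
The terms are nonnegative, and $\binom nj\sim n^j/j!$ for fixed $j$. By
Fatou's lemma and Lemma \ref{lower},
\[
\liminf_{n\to\infty}\;\bbE\left[(1+\gamma)^{\Fix(X_k)}\right]
\ge\sum_{j\ge0}\frac{\gamma^j(1+\gamma)^j}{j!}=e^{\gamma+\gamma^2},
\]
which is hypothesis \eqref{B}. As $\gamma=e^{-2c}$, the two conclusions of
Lemma \ref{secondmoment} are \eqref{eq:L2} and Theorem \ref{theorem}.\qed

\end{document}
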